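\documentclass[a4paper, reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bfP}{\mathbb{P}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\ve}{\varepsilon}
\newcommand{\vr}{\varrho}
\newcommand{\dd}{\,\mathrm{d}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}

\begin{document}

\title[A non-split quartic del Pezzo surface]{On the height zeta function
of a non-split singular del Pezzo surface of degree four}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of the theorem of de la Bret\`eche and Browning on
the height zeta function of a non-split quartic del Pezzo surface with a
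$\mathbf{D}_4$ singularity. The zeta function is expanded directly in a
Fourier series, with no torsor and no preliminary count of points. This
continues it meromorphically to $\Re e(s)>3/4$, rather than $17/20$, and
yields Manin's conjecture with error term $O(B^{9/10+\ve})$.
\end{abstract}

\maketitle

\section{Introduction}

Let $X\subset\bfP^4$ be the del Pezzo surface
$$
x_0x_1-x_2^2=x_0^2-x_1x_4+x_3^2=0.
$$
It has one singularity, of type $\mathbf{D}_4$, and two lines. The lines
are conjugate over $\Q(i)$ and make up the hyperplane section $x_1=0$, whose
complement we denote by $U$. Write $H(x)=\max_i|x_i|$ for the height of a
rational point with coprime integer coordinates, and put
$$
N_{U,H}(B)=\#\{x\in U(\Q): H(x)\leq B\},\qquad
Z_{U,H}(s)=\sum_{x\in U(\Q)}H(x)^{-s}.
$$
For this surface the conjecture of Manin \cite{fmt} asserts that
$N_{U,H}(B)\sim cB(\log B)^3$, with $c$ the constant defined by Peyre
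\cite{peyre}. De la Bret\`eche and Browning \cite{bb} proved this with a
power saving, and their main theorem continues $Z_{U,H}(s)$ to
$\Re e(s)>17/20$. Our aim is to give a simpler proof, which also leads to
slightly stronger statements.

Write $s=\sigma+i\tau$, and let $\cH_\alpha$ be the half-plane
$\sigma\geq\alpha+\ve$, for a given $\ve>0$. With $\chi$ the non-principal
character modulo $4$, set
\begin{align*}
E_1(s)&=\zeta(2s-1)^2\zeta(3s-2)\zeta(4s-3)L(2s-1,\chi)L(3s-2,\chi),\\
E_2(s)&=\frac{\zeta(9s-6)L(9s-6,\chi)}
{\zeta(5s-3)^2\zeta(6s-4)^2L(5s-3,\chi)^2L(6s-4,\chi)}.
\end{align*}
The only pole of $E_1$ is at $s=1$, and has order $4$. The Euler product
for $E_2$ converges absolutely on $\cH_{5/6}$, and is bounded there. The
main result is as follows.

\begin{thm}\label{t1}
For each $\ve>0$ there are functions $G_1,G_2$, holomorphic on $\cH_{3/4}$,
and a real number $\beta$, such that
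\begin{equation}\label{decomp}
Z_{U,H}(s)=E_1(s)E_2(s)G_1(s)+\frac{12/\pi^2+4\beta}{s-1}+G_2(s)
\end{equation}
for $\sigma>1$. We have $G_1(1)\neq0$, and throughout $\cH_{3/4}$ we have
$$
G_1(s)\ll_\ve 1,\qquad
G_2(s)\ll_\ve(1+|\tau|)^{5\max\{1-\sigma,0\}+\ve}.
$$
Thus $(s-1)^4Z_{U,H}(s)$ extends meromorphically to $\cH_{3/4}$, and is
holomorphic on $\cH_{5/6}$.
\end{thm}

In \cite[Theorem 1]{bb} the assertions about $G_2$ and $Z_{U,H}$ are made on
$\cH_{17/20}$, and the exponent has $20/3$ in place of $5$. There is one
further difference. The function printed in \cite[(1.5)]{bb} is
\begin{equation}\label{printed}
E_2^*(s)=E_2(s)\frac{L(5s-3,\chi)}{L(6s-4,\chi)},
\end{equation}
in which two exponents of $E_2$ are interchanged. This appears to be a
misprint, since the local expansion found in \cite[\S5]{bb} is that of
$E_2$. The theorem is nonetheless true exactly as printed, and we will
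deduce that version too, at the end of \S\ref{zeta}.

Theorem \ref{t1} implies the following asymptotic formula, which is
\cite[Theorem 2]{bb} with $1/10$ in place of $3/32$.

\begin{thm}\label{t2}
There is a cubic polynomial $P$ such that
$$
N_{U,H}(B)=BP(\log B)+O_\delta(B^{1-\delta})
$$
whenever $B\geq1$ and $0<\delta<1/10$. Its leading coefficient is
$\pi^2\omega\kappa/576$, where
\begin{align*}
\omega&=\int_0^1\frac{v^{1/4}\dd v}{\sqrt{1-v}},\\
\kappa&=\prod_p\Big(1-\frac1p\Big)^4\Big(1-\frac{\chi(p)}p\Big)^2
\Big(1+\frac{3+2\chi(p)+\chi^2(p)}p+\frac{\chi^2(p)}{p^2}\Big).
\end{align*}
\end{thm}

This coefficient is compared with Peyre's prediction in \cite[\S2]{bb}.

The proof in \cite{bb} starts by estimating $N_{U,H}(B)$ on a torsor in
seven variables. The sharp cut-off produces sums of the sawtooth function
along a curved boundary. These are treated by trigonometric approximation
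and a dissection into short intervals, and the exponent $17/20$ comes from
balancing the two. All of this can be avoided by starting with $Z_{U,H}(s)$,
in which the cut-off is replaced by a Lipschitz weight. One greatest common
divisor and one application of Poisson summation give an exact expansion
(Lemma~\ref{expansion}). Its zero frequency contains the whole pole at $s=1$,
including the term involving $\beta$. The other frequencies are bounded
together by the inequalities of Cauchy and Bessel, using a mean square
estimate for quadratic Weyl sums. No result of \cite{bb} is assumed. Beyond
textbook analysis we need only the classical bounds \eqref{convex},
\eqref{weylbound} and \eqref{fourth} for $\zeta(s)$ and $L(s,\chi)$.

Several ideas are taken from earlier work. From \cite{bb} come the use of
square roots $\vr$ of $-1$ modulo $q$, and the observation that $\vr/q$ is
badly approximable, so that Weyl differencing is effective. See Lemmas 5 and
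6 there, the second of which is credited to ideas of Heath-Brown. The
factorisation in \S\ref{zeta} and the use of moments in \S\ref{deduction}
also follow that paper. Averaging Weyl sums over the frequency by means of
the divisor function is a classical device, used for example by Heilbronn
\cite{heilbronn}. The summation over $m$ in Lemma \ref{expansion} is the
usual computation of the Fourier coefficients of an Eisenstein series. The
way in which Lemma \ref{key} exploits a Lipschitz bound is that of Bobkov and
Ledoux \cite{bl}; Kowalski and Untrau \cite{ku} give other arithmetic
applications.

It remains to mention some later work related to $X$. The torsor of
\cite{bb} was interpreted through Cox rings by Derenthal and Pieropan
\cite{dp}. Derenthal and Loughran \cite{dl} showed that, over
$\overline{\Q}$, quartic del Pezzo surfaces of type $\mathbf{D}_4$ are
equivariant compactifications of a group $\mathbb{G}_a\rtimes\mathbb{G}_m$.
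Tanimoto and Tschinkel \cite{tt} treated certain such compactifications,
with geometrically irreducible boundary components, by adelic harmonic
analysis. Our expansion, like theirs, is taken along the orbits of
$\mathbb{G}_a$. The recent preprint \cite{solv} announces Manin's conjecture
for smooth projective equivariant compactifications of all connected solvable
linear groups. We do not know of a previous second proof of the quantitative
results in \cite{bb}.

\section{Preliminary transformations}\label{prelim}

The goal of this section is an exact formula for $Z_{U,H}(s)$. We may assume
that $\ve$ is small, and we work in the strip
$$
\cS=\{s\in\C: 3/4+\ve\leq\sigma\leq2\}.
$$
The letter $\nu$ denotes an arbitrarily small positive number, not always the
same, and implied constants depend at most on $\ve$ and $\nu$. We write
$e(x)=\exp(2\pi ix)$, and $\|x\|$ for the distance from $x$ to $\Z$. The
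divisor function is $d(n)\ll n^\nu$. The number $\eta(q)$ of square roots of
$-1$ modulo $q$ is multiplicative, with $\eta(p^l)=1+\chi(p)$ for odd $p$ and
$l\geq 1$, while $\eta(2)=1$ and $\eta(2^l)=0$ for $l\geq2$. In particular
$\eta(q)\leq d(q)$.

Define
$$
w(t,u)=\max\{1,t^4+u^2\}^{-s},\qquad
c_h(t)=\int_\R w(t,u)e(-hu)\dd u\quad(h\in\Z).
$$
For $j\in\Z$ put $\Lambda_j=|s|(1+|j|)^{2-4\sigma}$, so that on $\cS$ we have
\begin{equation}\label{Lambda}
\sum_{j\in\Z}\Lambda_j\ll|s|.
\end{equation}
Our first lemma contains all the estimates that we need for the weight $w$.

\begin{lem}\label{weight}
Let $s\in\cS$ and $j\in\Z$. On the interval $j\leq t\leq j+1$, the function
$c_0(t)$ has Lipschitz constant $O(\Lambda_j)$, and
\begin{equation}\label{bessel1}
\sum_{h\in\Z}(1+h^2)|c_h(t)|^2\ll\Lambda_j^2.
\end{equation}
On the same interval there are absolutely convergent expansions
\begin{equation}\label{bessel2}
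c_h(t)=\sum_{k\in\Z}c_{h,k}\,e(kt/2),\qquad\text{with}\quad
\sum_{h,k\in\Z}(h^2+k^2)|c_{h,k}|^2\ll\Lambda_j^2.
\end{equation}
Finally, for $t,x\in\R$ and $\ell\in\N$ we have
\begin{equation}\label{poisson}
\sum_{n\in\Z}w(t,x+n/\ell)=\ell\sum_{h\in\ell\Z}c_h(t)e(hx).
\end{equation}
\end{lem}

\begin{proof}
The function $w$ is continuous, and away from the curve $t^4+u^2=1$ its
partial derivatives have modulus at most $4|sw|$. On the square
$[j,j+1]\times[n,n+1]$, both $w$ and its Lipschitz constant are therefore
$$
\ll|s|\big((1+|j|)^2+|n|\big)^{-2\sigma}.
$$
The sum of these bounds over $n\in\Z$ is $O(\Lambda_j)$. Hence
$W(t,x)=\sum_{n\in\Z}w(t,x+n)$ has size and Lipschitz constant $O(\Lambda_j)$
on $[j,j+1]\times\R/\Z$. The Fourier coefficients of $W(t,\cdot)$ are the
$c_h(t)$. This gives the assertion about $c_0$, and \eqref{bessel1} is
Bessel's inequality for $W(t,\cdot)$ and its derivative. It follows that
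$W(t,x)=\sum_hc_h(t)e(hx)$, with absolute convergence. Adding the values at
$x+n/\ell$ for $0\leq n<\ell$ gives \eqref{poisson}.

Now reflect $W$ in the line $t=j$. This produces a function on the torus
$\R/2\Z\times\R/\Z$, again with Lipschitz constant $O(\Lambda_j)$. Let
$c_{h,k}$ be its Fourier coefficients. Bessel's inequality for its two
partial derivatives gives the bound in \eqref{bessel2}. The series over $k$
thus converges absolutely, and so it represents the continuous function
$c_h$.
\end{proof}

Let $b\in\N$, let $b^2=qr$ with $q,r\in\N$, and let
$\vr^2\equiv-1\pmod q$. For $h\in\Z$ we put
$$
S_h=S_h(b,q,\vr)=\sum_{\substack{a\in\Z\\ \gcd(a,b)=1}}
c_{rh}\Big(\frac ab\Big)e\Big(\frac{h\vr a^2}q\Big).
$$
This is holomorphic on $\cS$, by \eqref{Lambda} and \eqref{bessel1}. We also
set
$$
f(b,q)=b^{2-4s}q^{s-1}\prod_{p\mid q}(1+p^{-s})^{-1},\qquad
\lambda_q(h)=\sum_{\substack{m\in\N,\ m\mid h\\ \gcd(m,q)=1}}m^{1-2s}.
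$$
Note that $f(b,q)\ll b^{2-4\sigma+\nu}q^{\sigma-1}$ on $\cS$.

\begin{lem}\label{expansion}
The series $Z_{U,H}(s)$ converges for $\sigma>1$. For $1<\sigma\leq2$ we have
$$
Z_{U,H}(s)=\frac1{\zeta(2s)}\sum_{b=1}^\infty\sum_{q\mid b^2}f(b,q)
\sum_{\substack{\vr\bmod q\\ q\mid\vr^2+1}}\ \sum_{h\in\Z}
\lambda_q(h)S_h(b,q,\vr).
$$
\end{lem}

\begin{proof}
By \eqref{Lambda}, \eqref{bessel1} and Cauchy's inequality, we have
$\sum_{a,h}|c_{rh}(a/b)|\ll b|s|$. For $\sigma>1$ we also have
$|\lambda_q(h)|\leq\zeta(2\sigma-1)$ and $f(b,q)\ll b^{-2\sigma+\nu}$. So
the right-hand side converges absolutely to a holomorphic function. It is
therefore enough to treat real $s$, for which the rearrangements below
involve only positive terms.

The map $(t,u)\mapsto[t^2,1,t,u,t^4+u^2]$ is a bijection from $\Q^2$ to
$U(\Q)$, and the largest modulus of these five coordinates is
$\max\{1,t^4+u^2\}$. Write $t=a/b$ and $b^2u=y/m$ in lowest terms, with
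$b,m\in\N$. After multiplication by $b^4m^2$ the coordinates are
$$
a^2b^2m^2,\quad b^4m^2,\quad ab^3m^2,\quad b^2my,\quad a^4m^2+y^2.
$$
The first four have greatest common divisor $b^2m$, and the last is coprime
to $m$. Hence the corresponding point $x$ satisfies
$$
H(x)^{-s}=\frac{\gcd(b^2,a^4m^2+y^2)^s}{(b^2m)^{2s}}\,
w\Big(\frac ab,\frac y{b^2m}\Big).
$$
We expand the numerator by the identity
$n^s=\sum_{q\mid n}q^s\prod_{p\mid q}(1-p^{-s})$. Since
$\gcd(a,b)=\gcd(y,m)=1$, a divisor $q$ of $b^2$ divides $a^4m^2+y^2$ if and
only if
\begin{equation}\label{cong}
\gcd(m,q)=1,\qquad y\equiv\vr a^2m\pmod q,
\end{equation}
for some square root $\vr$ of $-1$ modulo $q$, which is then unique.

Fix $a,b,q,\vr$. The solutions $(y,m)\in\Z\times\N$ of \eqref{cong} are the
multiples of the coprime solutions by positive integers prime to $q$. So we
may drop the condition $\gcd(y,m)=1$ if we divide by
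$\zeta(2s)\prod_{p\mid q}(1-p^{-2s})$. On writing $y=\vr a^2m+nq$, we find
that the contribution from $a,b,q,\vr$ is
$$
\frac{f(b,q)}{r\zeta(2s)}\sum_{\gcd(m,q)=1}m^{-2s}
\sum_{n\in\Z}w\Big(\frac ab,\frac{\vr a^2}{b^2}+\frac n{rm}\Big).
$$
By \eqref{poisson} the inner sum equals
$rm\sum_{h\in m\Z}c_{rh}(a/b)e(h\vr a^2/q)$. The resulting series is
absolutely convergent, and summing it over $m$ and $a$ gives the lemma.
\end{proof}

\section{The main estimates}\label{estimates}

Each unit interval contains $\phi(b)$ of the fractions $a/b$ that occur in
$S_h$. We will show that all the frequencies $h\neq0$ together contribute
$O(|s|b^\nu q^{1/4})$, where $q^{1/4}\leq b^{1/2}$. This saving makes the sum
over $b$ converge for $\sigma>3/4$.

\subsection{Square roots of $-1$ and Weyl sums}

With $b,q,\vr$ as above, define
$$
M(h)=\sup_{\xi\in\R}\Big|\sum_{0\leq a<b}
e\Big(\frac{h\vr a^2}q+\xi a\Big)\Big|.
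$$
Clearly $M(-h)=M(h)$.

\begin{lem}\label{weyl}
For $K\geq1$ we have
$$
\sum_{1\leq h\leq K}M(h)^2\ll(bK)^\nu\frac{Kb^2}{\sqrt q}.
$$
\end{lem}

\begin{proof}
Expand the square, let $z$ be the difference of the two variables, and sum
the geometric progression in the remaining one. This gives
$$
M(h)^2\leq b+2\sum_{1\leq z<b}\min\{b,\|2hz\vr/q\|^{-1}\}.
$$
Collecting terms according to the value of $n=2hz$, we obtain
$$
\sum_{1\leq h\leq K}M(h)^2\ll
Kb+(bK)^\nu\sum_{1\leq n\leq2bK}\min\{b,\|n\vr/q\|^{-1}\}.
$$

Suppose that $0<|n|\leq\sqrt{q/2}$ and $x\equiv n\vr\pmod q$. Then $x^2+n^2$
is a positive multiple of $q$, so that $|x|\geq\sqrt{q/2}$. In other words,
$\|n\vr/q\|\geq1/\sqrt{2q}$. As $n$ runs over any interval of length
$\sqrt{q/2}$, the points $n\vr/q$ are therefore at least $1/\sqrt{2q}$ apart
modulo $1$. Such an interval contributes $O(b+\sqrt q\log2q)$ to the last
sum. Since $\sqrt q\leq b$, this is $O(b^{1+\nu})$, and $O(bK/\sqrt q)$
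intervals cover the range of summation. For the same reason
$Kb\leq Kb^2/\sqrt q$, and the lemma follows.
\end{proof}

The supremum over $\xi$ allows us to translate the range of $a$, since a
translation alters the phase by a linear function. It also takes care of the
condition $\gcd(a,b)=1$, whose characteristic function is
$$
\sum_{l\mid b}\frac{\mu(l)}l\sum_{x\bmod l}e(ax/l).
$$
Thus for all $j\in\Z$ and $\xi\in\R$ we have
\begin{equation}\label{coprime}
\Big|\sum_{\substack{jb\leq a<(j+1)b\\ \gcd(a,b)=1}}
e\Big(\frac{h\vr a^2}q+\xi a\Big)\Big|\leq d(b)M(h).
\end{equation}

\subsection{Summation over the variables $a$ and $h$}

The region $t^4+u^2\leq1$ has area $4\int_0^1(1-u^2)^{1/4}\dd u=2\omega$. By
scaling, the region $t^4+u^2\leq v$ has area $2\omega v^{3/4}$, whence
\begin{equation}\label{I}
I(s):=\int_{\R^2}w(t,u)\dd t\dd u
=2\omega s\int_1^\infty v^{-s-1/4}\dd v=\frac{8\omega s}{4s-3}
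\end{equation}
for $\sigma>3/4$.

\begin{lem}\label{key}
For $s\in\cS$ we have
$$
S_0=\phi(b)I(s)+O(|s|b^\nu),\qquad
\sum_{h\neq0}d(|h|)|S_h|\ll|s|b^\nu q^{1/4}.
$$
The last series converges locally uniformly in $s$.
\end{lem}

\begin{proof}
M\"obius inversion gives
$S_0=\sum_{l\mid b}\mu(b/l)\sum_{a\in\Z}c_0(a/l)$. By the Lipschitz bound in
Lemma \ref{weight}, the terms of the inner sum with $j\leq a/l<j+1$ add up to
$l\int_j^{j+1}c_0(t)\dd t+O(\Lambda_j)$. The inner sum is therefore
$lI(s)+O(|s|)$, by \eqref{Lambda}, and the first estimate follows.

For the second, let $S_{h,j}$ be the part of $S_h$ with $j\leq a/b<j+1$. It
has at most $b$ terms, so that \eqref{bessel1} and Cauchy's inequality give
$$
\sum_{|h|>K}d(|h|)|S_{h,j}|
\ll b\Lambda_j\Big(\sum_{h>K}\frac{d(h)^2}{h^2}\Big)^{1/2}
\ll b\Lambda_jK^{-1/3}.
$$
Together with \eqref{Lambda}, this proves the assertion about convergence. It
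also shows that the range $|h|>b^3$ contributes $O(\Lambda_j)$. In the
remaining range we insert the expansion \eqref{bessel2} of $c_{rh}$, and
apply \eqref{coprime} with $\xi=k/(2b)$. Cauchy's inequality and the bound in
\eqref{bessel2} then yield
\begin{align*}
\sum_{0<|h|\leq b^3}d(|h|)|S_{h,j}|
&\ll b^\nu\sum_{0<|h|\leq b^3}\sum_{k\in\Z}|c_{rh,k}|M(h)\\
&\ll b^\nu\Lambda_j\Big(\sum_{1\leq h\leq b^3}\sum_{k\in\Z}
\frac{M(h)^2}{r^2h^2+k^2}\Big)^{1/2}\\
&\ll b^\nu\Lambda_j\Big(\sum_{1\leq h\leq b^3}\frac{M(h)^2}{rh}\Big)^{1/2}.
\end{align*}
By Lemma \ref{weyl}, applied to dyadic ranges of $h$, the final sum is
$\ll b^{2+\nu}/(r\sqrt q)=b^\nu\sqrt q$. It remains to sum over $j$ using
\eqref{Lambda}.
\end{proof}

\subsection{Summation over the variables $b$, $q$ and $\vr$}

For $\sigma>1$ define
\begin{equation}\label{D}
D(s)=\frac{\zeta(2s-1)}{\zeta(2s)}\sum_{b=1}^\infty\phi(b)b^{2-4s}
\sum_{q\mid b^2}\eta(q)q^{s-1}\prod_{p\mid q}\frac{1-p^{1-2s}}{1+p^{-s}}.
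\end{equation}

\begin{lem}\label{summary}
There are functions $R_1,R_2$, holomorphic and $O(|s|)$ on $\cS$, such that
$R_1(1)$ is real and
$$
Z_{U,H}(s)=I(s)D(s)+\zeta(2s-1)R_1(s)+R_2(s)
$$
for $1<\sigma\leq2$.
\end{lem}

\begin{proof}
We have $\lambda_q(0)=\zeta(2s-1)\prod_{p\mid q}(1-p^{1-2s})$, and $S_0$ does
not depend on $q$ or $\vr$. The terms with $h=0$ in Lemma \ref{expansion}
therefore give $I(s)D(s)+\zeta(2s-1)R_1(s)$, where
$$
R_1(s)=\frac1{\zeta(2s)}\sum_{b=1}^\infty\big(S_0-\phi(b)I(s)\big)
\sum_{q\mid b^2}\eta(q)f(b,q)\prod_{p\mid q}(1-p^{1-2s}).
$$
Every term here is real at $s=1$. Let $R_2(s)$ be the sum of the terms with
$h\neq0$. On $\cS$ we have $1/\zeta(2s)\ll1$, and
$|\lambda_q(h)|\leq d(|h|)$ for $h\neq0$. By Lemma \ref{key}, the
contribution of a given $b$ to either $R_1$ or $R_2$ is holomorphic on $\cS$,
and is
$$
\ll|s|b^{2-4\sigma+\nu}\sum_{q\mid b^2}q^{\sigma-3/4}
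\ll|s|b^{1/2-2\sigma+\nu}\ll|s|b^{-1-\ve}.
$$
This is summable over $b$.
\end{proof}

\section{The height zeta function}\label{zeta}

To prove Theorem \ref{t1} we must factorise $D(s)$. The summand in \eqref{D}
is multiplicative in $b$, so that $D(s)=\prod_pD_p(s)$. For a given prime $p$
write
$$
x=p^{1-2s},\qquad y=p^{2-3s},\qquad z=p^{3-4s},
$$
and abbreviate $\chi(p)$ to $\chi$. If $b=p^k$ with $k\geq1$, then
$\phi(b)b^{2-4s}=(1-1/p)z^k$. In the sum over $k\geq0$, the terms with $q=1$
thus give $(1-z/p)/(1-z)$. The value $q=p^l$, with $l\geq1$, occurs for
$k\geq\lceil l/2\rceil$. These terms give
$$
\frac{(1-1/p)\theta_p}{(1+p^{-s})(1-z)},\qquad\text{where}\quad
\theta_p=(1-x)\sum_{l\geq1}\eta(p^l)p^{l(s-1)}z^{\lceil l/2\rceil}.
$$
Since $p^{s-1}z=y$ and $p^{2s-2}z=x$, we have $\theta_p=(1+\chi)(x+y)$ for
odd $p$, and $\theta_2=(1-x)y$. The local factor of $\zeta(2s-1)/\zeta(2s)$
is $(1-p^{-2s})/(1-x)$, and so
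\begin{equation}\label{Dp}
(1-x)(1-z)D_p(s)=\Big(1-\frac xp\Big)\Big(1-\frac zp\Big)
+\Big(1-\frac1p\Big)(1-p^{-s})\theta_p.
\end{equation}

The local factors of $E_1$ and $E_2$ are given by
\begin{align*}
E_{1,p}^{-1}&=(1-x)^2(1-y)(1-z)(1-\chi x)(1-\chi y),\\
E_{2,p}&=\frac{(1-xy)^2(1-\chi xy)^2(1-y^2)^2(1-\chi y^2)}
{(1-y^3)(1-\chi y^3)}.
\end{align*}
By \eqref{Dp}, the quotient $D_p/E_{1,p}$ is a polynomial in $p^{-s}$. On
$\cH_{3/4}$ we have
$$
|x|\leq p^{-1/2-\ve},\qquad|y|\leq p^{-1/4-\ve},\qquad|z|\leq p^{-\ve}.
$$
Hence $1/E_{2,p}$ is holomorphic there, and bounded uniformly in $p$.
Moreover $x^2$, $xy^2$ and $y^4$ are $O(p^{-1-\ve})$, as are $x/p$,
$y/p=p^{-s}x$ and $z/p=p^{-s}y$. For odd $p$ it follows that
\begin{align*}
\frac{D_p}{E_{1,p}}
&=\big(1+(1+\chi)(x+y)\big)(1-x)(1-\chi x)(1-y)(1-\chi y)+O(p^{-1-\ve})\\
&=1-2(1+\chi)xy-(2+\chi)y^2+(1+\chi)y^3+O(p^{-1-\ve})\\
&=E_{2,p}+O(p^{-1-\ve}).
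\end{align*}
In view of \eqref{I}, the function
$$
G_1(s)=I(s)\prod_p\frac{D_p(s)}{E_{1,p}(s)E_{2,p}(s)}
$$
is therefore holomorphic and bounded on $\cH_{3/4}$, and $ID=E_1E_2G_1$ for
$\sigma>1$. At $s=1$ we have $x=y=z=1/p$, and \eqref{Dp} gives
$$
D_p(1)=\Big(1+\frac1p\Big)^2+\theta_p
=1+\frac{3+2\chi+\chi^2}p+\frac{\chi^2}{p^2}
$$
for every $p$, including $p=2$. Consequently
\begin{equation}\label{value}
E_2(1)G_1(1)=8\omega\kappa>0.
\end{equation}

We now define $\beta\in\R$ and $G_2$ by
$$
\frac{12}{\pi^2}+4\beta=\frac{R_1(1)}2,\qquad
G_2(s)=\zeta(2s-1)R_1(s)-\frac{R_1(1)}{2(s-1)}+R_2(s).
$$
By Lemma \ref{summary}, $G_2$ is holomorphic on $\cS$ and \eqref{decomp}
holds for $1<\sigma\leq2$. That identity extends $G_2$ to all of
$\cH_{3/4}$, and shows it to be bounded for $\sigma\geq1+\ve$. We use the
convexity bound
\begin{equation}\label{convex}
|\zeta(s)|+|L(s,\chi)|\ll|\tau|^{\max\{1-\sigma,0\}/2+\nu}
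\qquad(\sigma\geq1/2,\ |\tau|\geq1).
\end{equation}
It shows that $G_2(s)\ll|s|^{5/4}$ on $\cS$. The Phragm\'en--Lindel\"of
principle now gives
$$
G_2(s)\ll(1+|\tau|)^{5(1+\ve-\sigma)}\qquad(3/4+\ve\leq\sigma\leq1+\ve).
$$
Replacing $\ve$ by $\ve/5$ completes the proof of Theorem \ref{t1}.

\medskip

We end the section by deducing \cite[Theorem 1]{bb} in its printed form, with
the function $E_2^*$ of \eqref{printed}. This function is holomorphic and
bounded on $\cH_{5/6}$, and $E_2^*(1)\neq0$. Let $G_1^*$ be the polynomial in
$1/s$, of degree at most $3$, for which $E_2G_1-E_2^*G_1^*$ vanishes to order
at least $4$ at $s=1$. Then $G_1^*$ is holomorphic and bounded on
$\cH_{3/4}$, and $G_1^*(1)\neq0$. The identity \eqref{decomp} holds for
$E_2^*,G_1^*,G_2^*$, where
$$
G_2^*=G_2+E_1(E_2G_1-E_2^*G_1^*).
$$
This is holomorphic and of polynomial growth for $\sigma\geq17/20$, and
bounded for $\sigma\geq1+\ve$. Weyl's bound \cite[Chapter V]{titch} states
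that
\begin{equation}\label{weylbound}
\zeta(s)\ll|\tau|^{(1-\sigma)/3+\nu}\qquad(1/2\leq\sigma\leq1,\ |\tau|\geq1).
\end{equation}
By the functional equation it also gives
$\zeta(2/5+i\tau)\ll|\tau|^{7/30+\nu}$. Using \eqref{convex} for the two
$L$-functions, we obtain $E_1(17/20+i\tau)\ll(1+|\tau|)^{A+\nu}$, with
$$
A=\frac2{10}+\frac3{20}+\frac7{30}+\frac3{20}+\frac9{40}=\frac{23}{24}.
$$
Hence $G_2^*(s)\ll1+|\tau|$ on the line $\sigma=17/20$. The
Phragm\'en--Lindel\"of principle, applied as before, gives the required bound
$G_2^*(s)\ll(1+|\tau|)^{20\max\{1-\sigma,0\}/3+\ve}$ on $\cH_{17/20}$.

\section{Deduction of Theorem \ref{t2}}\label{deduction}

Define $P$ by taking $BP(\log B)$ to be the residue of $Z_{U,H}(s)B^s/s$ at
$s=1$. As $s\to1$ we have $(s-1)^4E_1(s)\to L(1,\chi)^2/48$, and
$L(1,\chi)=\pi/4$. By \eqref{value}, $P$ is a cubic with leading coefficient
$$
\frac1{3!}\cdot\frac{\pi^2}{16\cdot48}\cdot8\omega\kappa
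=\frac{\pi^2\omega\kappa}{576}.
$$

We may suppose that $B$ is large. For $T\geq1$ consider the smoothed counting
function
$$
N_T(B)=\int_0^1\!\!\int_0^1N_{U,H}\big(B\exp((v_1+v_2)/T)\big)\dd v_1\dd v_2.
$$
Since $N_{U,H}$ is non-decreasing, we have
\begin{equation}\label{sandwich}
N_T\big(B\exp(-2/T)\big)\leq N_{U,H}(B)\leq N_T(B).
\end{equation}
Mellin inversion gives
$$
N_T(B)=\frac1{2\pi i}\int_{2-i\infty}^{2+i\infty}
Z_{U,H}(s)\Phi(s)\frac{B^s}s\dd s,\qquad
\Phi(s)=\Big(\frac{\exp(s/T)-1}{s/T}\Big)^2.
$$
Here $\Phi(s)\ll\min\{1,T/|s|\}^2$ on $\cS$, and $\Phi(s)=1+O(1/T)$ near
$s=1$.

Insert \eqref{decomp}, and move the integral of the term $G_2$ to the line
$\sigma=4/5$. There $G_2(s)\ll|s|^{1+\nu}$, so that this term contributes
$O(B^{4/5}T^{1+\nu})$. We move the integral of the other two terms to
$\sigma=7/8$. This is permissible because \eqref{convex} gives
$E_1(s)\ll|\tau|^{1+\nu}$ for $\sigma\geq7/8$ and $|\tau|\geq1$. The pole at
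$s=1$ contributes $BP(\log B)+O(B^{1+\nu}/T)$.

On the new line $E_2G_1$ is bounded. To estimate $E_1$ we use the fourth
moment bound
\begin{equation}\label{fourth}
\int_{-Y}^Y\big(|\zeta(\alpha+i\tau)|^4+|L(\alpha+i\tau,\chi)|^4\big)\dd\tau
\ll Y^{1+\nu}\qquad(Y\geq1),
\end{equation}
valid for $1/2\leq\alpha\leq3/4$; see \cite[Theorem 10.1]{mont} and
\cite[Chapter VII]{titch}. The factor $\zeta(3/4+2i\tau)^2$ of
$E_1(7/8+i\tau)$ is $O((1+|\tau|)^{1/4+\nu})$, by \eqref{convex}. Applying
H\"older's inequality and \eqref{fourth} to the other four factors, we find
that
$$
\int_{-Y}^Y|E_1(7/8+i\tau)|\dd\tau\ll Y^{5/4+\nu}.
$$
A dyadic summation shows that the integral along $\sigma=7/8$ is
$O(B^{7/8}T^{1/4+\nu})$. Altogether,
$$
N_T(B)=BP(\log B)
+O\big((BT)^\nu(BT^{-1}+B^{7/8}T^{1/4}+B^{4/5}T)\big).
$$
We apply this to both sides of \eqref{sandwich}, with $T=B^{1/10}$. The two
main terms differ by $O(B^{1+\nu}/T)$, and every error term is
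$O(B^{9/10+\nu})$. This proves Theorem~\ref{t2}.

\end{document}
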